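\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*\RR{\mathbb{R}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\al{\alpha}
\newcommand*\be{\beta}
\newcommand*\te{\theta}
\newcommand*\ve{\varepsilon}
\newcommand*\fun{\varphi_n}
\newcommand*\Pk{\mathcal{P}_k^{\al,\be}}
\newcommand*\fk{\phi_k^{\al,\be}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Hardy's inequality via Bernstein's inequality]
{Sharp Hardy's inequality for Jacobi expansions via Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Plewa's sharp Hardy inequalities, and of their sharp $L^1$-analogues, for the Jacobi trigonometric polynomials, the Jacobi trigonometric functions, and the two symmetrized systems. All dimensions and the full ranges of the type parameters are covered. The inequalities are deduced from Bernstein's inequality, and sharpness is obtained by testing on the characteristic function of a ball. No kernel estimates, asymptotic formulas, or uniform bounds for the Jacobi polynomials are used. The argument also shows that the weights in the $H^1$ inequalities cannot be multiplied by any factor tending to infinity.
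\end{abstract}

\maketitle

\section{Introduction}

Let $\{\fun\}_{n\in\NN^d}$ be an orthonormal system on a metric measure space $(X,\mu)$. By Hardy's inequality for this system one means an estimate
\begin{equation}\label{eq:Hardy}
\sum_{n\in\NN^d}\frac{|\langle f,\fun\rangle|}{(|n|+1)^E}\lesssim \|f\|_{H^1(X,\,\mu)},\qquad f\in H^1(X,\mu),
\end{equation}
where $|n|=n_1+\ldots+n_d$ and $H^1(X,\mu)$ is the atomic Hardy space. An exponent $E$ for which \eqref{eq:Hardy} holds is called admissible, and it is sharp if no smaller one is admissible. The model case is the trigonometric system on the circle, for which $E=1$ is admissible by a theorem of Hardy and Littlewood \cite{HL}.

Kanjin \cite{Kanjin1} carried the question over to the Hermite and Laguerre expansions, and later \cite{Kanjin2} considered the variant with the $L^1$ norm on the right hand side. For the Hermite functions the exponent $3d/4$ was reached by Radha and Thangavelu \cite{RT} when $d\geq2$, and by Li, Yu, and Shi \cite{LYS} when $d=1$. The one-dimensional Jacobi functions were treated by Kanjin and Sato \cite{KS}.

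Plewa \cite{PlewaJ} settled the problem in four Jacobi settings and in every dimension. For the trigonometric polynomials with $\al,\be\in(-1,\infty)^d$ the sharp exponent is
\begin{equation}\label{eq:E}
E=\frac{3d}{2}+\sum_{i=1}^d\max(\al_i,\be_i,-1/2),
\end{equation}
and for the trigonometric functions with $\al,\be\in[-1/2,\infty)^d$ it is $E=d$. Symmetrization does not change these values. In all four settings the $L^1$-analogue holds with every exponent greater than $E$ and fails with $E$.

In \cite{PlewaJ} the inequalities are derived from a criterion of \cite{PlewaL} on the kernels of Abel means. Its verification uses pointwise bounds for the Jacobi polynomials and, in the function setting, estimates of the Poisson--Jacobi kernel and its derivative \cite{CNS}. Sharpness rests on the Hilb and Darboux formulas, three families of atoms, the equivalence of different atomic norms, and an inductive lemma on divergent multiple series. The subsequent paper \cite{PlewaHp} extends the kernel method to $H^p$ for systems associated with Lebesgue measure, the Jacobi functions among them. There one family of atoms serves for sharpness, and fine estimates of the derivatives of the basis functions are required.

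Our aim is to prove all the results of \cite{PlewaJ} stated above without these tools; see Theorems \ref{thm:pol}, \ref{thm:fun}, and \ref{thm:sym}. Instead of single basis functions or kernels, we estimate arbitrary combinations of the $\fun$ over a dyadic range of $|n|$. Such a combination is a trigonometric polynomial, possibly multiplied by a fixed weight, and its $L^2$ norm is known by orthonormality. Bernstein's inequality then controls its size and oscillation, which is enough for \eqref{eq:Hardy}.

For sharpness we give up cancellation in the test function. The $L^1$-normalized characteristic function of a well placed ball of small radius $\rho$ has $H^1$ norm at most $C\log(1/\rho)$, while high frequencies contribute at least $c\log(1/\rho)$ to the series in \eqref{eq:Hardy}. This settles the $H^1$ and $L^1$ questions together. It even excludes an improvement of \eqref{eq:Hardy} by any factor tending to infinity, whereas \cite{PlewaJ} excludes the factors $(|n|+1)^\ve$. The centre of the ball is found by averaging, so the oscillations of the Jacobi polynomials are never examined. We use only their degrees, their orthonormality, and their values at $\pm1$.

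The individual devices are classical. Splitting the coefficients of an atom at the reciprocal of its radius is the usual atomic argument (cf.\ \cite{CW}; in terms of Abel means it appears in \cite{LYS,PlewaL}). Lemma \ref{lm:block} is the standard passage from Bernstein's to Nikolskii's inequality. Weighted inequalities of Bernstein type are known in much greater generality than we need \cite{Erdelyi,MT}, and a H\"older estimate for single Jacobi functions is in \cite{KS}. The use of the leading coefficient and of a holomorphic extension of the weight comes from Szeg\H{o}'s theory \cite[Chapters X and XII]{Szego}. The link between $L^1$-inequalities and pointwise sums of $|\fun|$ was used in \cite{Kanjin2,PlewaJ}, and the logarithmic bound for the $H^1$ norm is folklore. Our contribution is the observation that these devices suffice.

Section \ref{S2} contains the definitions. In Section \ref{S3} we deduce the inequalities and their sharpness from three conditions on an orthonormal system. These conditions are checked for the Jacobi polynomials in Section \ref{S4}, for the Jacobi functions in Section \ref{S5}, and for the symmetrized systems in Section \ref{S6}.

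\subsection*{Notation}
We put $\NN=\{0,1,\ldots\}$ and $\NN_+=\{1,2,\ldots\}$. The positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$, and $\simeq$, depend only on the orthonormal system under consideration, and on $\ve$ where it occurs. The norm in $L^p(X,\mu)$ is written $\|\cdot\|_p$ for $p=1,2$, and $\|\cdot\|_\infty$ is the supremum norm. Functions and coefficients may be complex unless stated otherwise.

\section{Preliminaries}\label{S2}

\subsection{Jacobi settings}
Let $\al,\be>-1$. The Jacobi polynomials $P_k^{\al,\be}$, $k\in\NN$, have degree $k$, are orthogonal on $(-1,1)$ with the weight $(1-x)^\al(1+x)^\be$, and satisfy
\begin{equation*}
P_k^{\al,\be}(1)=\binom{k+\al}{k},\qquad P_k^{\al,\be}(-1)=(-1)^k\binom{k+\be}{k},
\end{equation*}
see \cite[Section 4.1]{Szego}. Put
\begin{equation}\label{eq:w}
w(\te)=\Big|\sin\frac\te2\Big|^{\al+1/2}\Big|\cos\frac\te2\Big|^{\be+1/2},\qquad d\mu_{\al,\be}(\te)=w(\te)^2\,d\te.
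\end{equation}
The Jacobi trigonometric polynomials and functions are
\begin{equation*}
\Pk(\te)=c_kP_k^{\al,\be}(\cos\te),\qquad \fk(\te)=w(\te)\Pk(\te),
\end{equation*}
where $c_k>0$ is chosen so that $\{\Pk\}$ is orthonormal in $L^2((0,\pi),\mu_{\al,\be})$. Then $\{\fk\}$ is orthonormal in $L^2((0,\pi),d\te)$. For $k\geq1$ we have (see \cite[(4.3.3)]{Szego})
\begin{equation*}
c_k^2=\frac{(2k+\al+\be+1)\Gamma(k+\al+\be+1)\Gamma(k+1)}{\Gamma(k+\al+1)\Gamma(k+\be+1)}\simeq k,
\end{equation*}
and hence
\begin{equation}\label{eq:ends}
|\Pk(0)|\simeq k^{\al+1/2},\qquad |\Pk(\pi)|\simeq k^{\be+1/2},\qquad k\in\NN_+.
\end{equation}
As in \cite{PlewaJ}, the functions $\fk$ are considered for $\al,\be\geq-1/2$, which is exactly the range in which they are bounded.

\subsection{Symmetrized Jacobi settings}
These systems (see \cite{NS,Langowski}) are defined on $(-\pi,\pi)$, for $k\in\NN$, by
\begin{equation}\label{eq:sym}
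\tilde{\mathcal P}_{2k}^{\al,\be}(\te)=\frac{\Pk(\te)}{\sqrt2},\qquad
\tilde{\mathcal P}_{2k+1}^{\al,\be}(\te)=\frac{\sin\te}{2\sqrt2}\,\mathcal P_k^{\al+1,\be+1}(\te),\qquad
\tilde\phi_k^{\al,\be}=w\,\tilde{\mathcal P}_k^{\al,\be}.
\end{equation}
By parity and the identity $\frac14\sin^2\te\,d\mu_{\al,\be}=d\mu_{\al+1,\be+1}$, the polynomials $\tilde{\mathcal P}_k^{\al,\be}$ are orthonormal in $L^2((-\pi,\pi),\mu_{\al,\be})$. Hence the functions $\tilde\phi_k^{\al,\be}$ are orthonormal in $L^2((-\pi,\pi),d\te)$.

In all four settings the $d$-dimensional system is the tensor product of the one-dimensional systems with the parameters $(\al_i,\be_i)$, $i=1,\ldots,d$, and the measure is the product measure.

\subsection{Hardy spaces}
Let $X=I^d$, where $I$ is $(0,\pi)$ or $(-\pi,\pi)$, and let $D$ be the diameter of $X$. Balls are the sets $B(x,\rho)=\{y\in X\colon|x-y|<\rho\}$. Since $B(x,D)=X$, we may always assume that $\rho\leq D$. Let $\mu$ be a finite Borel measure on $X$ which is doubling, that is, $\mu(B(x,2\rho))\lesssim\mu(B(x,\rho))$.

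Following \cite{CW}, an atom is either the constant $1/\mu(X)$, or a function $a$ supported in a ball $B$ and such that $\int a\,d\mu=0$ and $\|a\|_2\leq\mu(B)^{-1/2}$. In both cases $\|a\|_1\leq1$. The Banach space $H^1(X,\mu)\subset L^1(X,\mu)$ consists of the sums $f=\sum_i\lambda_ia_i$ with atoms $a_i$ and $\sum_i|\lambda_i|<\infty$. The norm of $f$ is the infimum of $\sum_i|\lambda_i|$ over such representations.

For $d=1$ we have $w(\te)^2\simeq|\te|^{2\al+1}(\pi-|\te|)^{2\be+1}$ on $I$, and both exponents exceed $-1$. Integration gives
\begin{equation*}
\mu_{\al,\be}(B(\te,\rho))\simeq\rho\,(|\te|+\rho)^{2\al+1}(\pi-|\te|+\rho)^{2\be+1},\qquad \te\in\overline I,\ 0<\rho\leq D.
\end{equation*}
One of the two expressions in parentheses is comparable to $1$, and the other lies between $\rho$ and $3\pi$. Thus, on either interval, $\mu_{\al,\be}$ is doubling and
\begin{equation}\label{eq:vol}
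\mu_{\al,\be}(B(\te,\rho))\gtrsim\rho^{2+2\max(\al,\be,-1/2)},\qquad \te\in\overline I,\ 0<\rho\leq D.
\end{equation}

\section{General setting}\label{S3}

Let $\{\fun\}_{n\in\NN^d}$ be an orthonormal system in $L^2(X,\mu)$ of real functions continuous on $\overline X$. In this section we assume that, for some $\sigma\geq0$ and $\kappa\in(0,1]$, the following conditions hold.
\begin{itemize}
\item[(A)] The measure $\mu$ is finite and doubling, and $\mu(B(x,\rho))\gtrsim\rho^{d+2\sigma}$ for $x\in\overline X$ and $0<\rho\leq D$.
\item[(B)] For $K\in\NN_+$ and $F\in\operatorname{span}\{\fun\colon|n|\leq K\}$,
\begin{equation*}
|F(x)-F(y)|\lesssim(K|x-y|)^\kappa\|F\|_\infty,\qquad x,y\in\overline X.
\end{equation*}
\item[(C)] There is a Borel probability measure $\nu$ on $\overline X$ such that
\begin{equation*}
\int|\fun|\,d\nu\gtrsim\big(\min_in_i\big)^\sigma,\qquad n\in(2\NN_+)^d.
\end{equation*}
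\end{itemize}

It suffices to check these conditions in dimension one. Indeed, if $d$ systems on $I$ satisfy them with $\sigma_i$ and $\kappa_i$, then their tensor product satisfies them with $\sigma=\sum_i\sigma_i$ and $\kappa=\min_i\kappa_i$. For (A) one compares balls with cubes. Condition (B) is trivial when $K|x-y|>1$, and otherwise it follows by changing one coordinate at a time. For (C) one takes the product of the measures $\nu_i$.

Put $N=d+2\sigma$, $E=d+\sigma$, and $\Lambda_j=\{n\in\NN^d\colon 2^j\leq|n|+1<2^{j+1}\}$ for $j\in\NN$. By a \emph{$j$-block} we mean a function
\begin{equation*}
F=2^{-jE}\sum_{n\in\Lambda_j}b_n\fun,\qquad |b_n|\leq1.
\end{equation*}
For $f\in L^1(X,\mu)$ let
\begin{equation}\label{eq:S}
S_j(f)=2^{-jE}\sum_{n\in\Lambda_j}|\langle f,\fun\rangle|=\max\Big\{\Big|\int_XfF\,d\mu\Big|\colon F\text{ is a $j$-block}\Big\}.
\end{equation}
The left hand side of \eqref{eq:Hardy} is comparable to $\sum_jS_j(f)$.

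\begin{lm}\label{lm:block}
Every $j$-block $F$ satisfies
\begin{equation*}
\|F\|_2\lesssim2^{-jN/2},\qquad\|F\|_\infty\lesssim1,\qquad|F(x)-F(y)|\lesssim(2^j|x-y|)^\kappa,\quad x,y\in\overline X.
\end{equation*}
\end{lm}

\begin{proof}
The first bound follows from orthonormality, because $\Lambda_j$ has at most $2^{(j+1)d}$ elements and $E-d/2=N/2$. Let $|F|$ attain its maximum at $x\in\overline X$. By (B) we have $|F|\geq\|F\|_\infty/2$ on $B(x,c2^{-j})$ for a small constant $c$. Hence (A) gives $2^{-jN}\|F\|_\infty^2\lesssim\|F\|_2^2\lesssim2^{-jN}$, which is the second bound. The third now follows from (B).
\end{proof}

\begin{thm}\label{thm:gen}
Assume \textup{(A)}, \textup{(B)}, and \textup{(C)}, and let $E=d+\sigma$.
\begin{itemize}
\item[(i)] Hardy's inequality \eqref{eq:Hardy} holds with the exponent $E$.
\item[(ii)] For every sequence of positive numbers $\omega_m\to\infty$ there is $f\in H^1(X,\mu)$ with
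\begin{equation*}
\sum_{n\in\NN^d}\omega_{|n|}\frac{|\langle f,\fun\rangle|}{(|n|+1)^E}=\infty.
\end{equation*}
In particular, taking $\omega_m=(m+1)^\ve$, the exponent $E$ is sharp.
\item[(iii)] For every $\ve>0$,
\begin{equation*}
\sum_{n\in\NN^d}\frac{|\langle f,\fun\rangle|}{(|n|+1)^{E+\ve}}\lesssim\|f\|_1,\qquad f\in L^1(X,\mu).
\end{equation*}
\item[(iv)] For $\ve=0$ the series in \textup{(iii)} diverges for some $f\in L^1(X,\mu)$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:S} and Lemma \ref{lm:block},
\begin{equation*}
S_j(f)\lesssim\|f\|_1,\qquad S_j(f)\lesssim2^{-jN/2}\|f\|_2.
\end{equation*}
The first estimate proves (iii), since the series there is comparable to $\sum_j2^{-j\ve}S_j(f)$. The second shows that $\sum_jS_j(a)\lesssim1$ for the constant atom. Any other atom $a$ has mean zero and is supported in a ball $B(x,\rho)$, with $\|a\|_2\lesssim\rho^{-N/2}$ by (A). For every $j$-block $F$,
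\begin{equation*}
\Big|\int_XaF\,d\mu\Big|=\Big|\int_Xa\,(F-F(x))\,d\mu\Big|\lesssim(2^j\rho)^\kappa.
\end{equation*}
Therefore
\begin{equation*}
\sum_jS_j(a)\lesssim\sum_j\min\big((2^j\rho)^\kappa,(2^j\rho)^{-N/2}\big)\lesssim1.
\end{equation*}
Each $S_j$ is a continuous seminorm on $L^1(X,\mu)$, so $S_j(\sum_i\lambda_ia_i)\leq\sum_i|\lambda_i|S_j(a_i)$. This proves (i).

We turn to (ii) and (iv). Put $g_j=2^{-jE}\sum_{n\in\Lambda_j}|\fun|$. For large $j$ the set $\Lambda_j$ contains all $n$ whose entries are even and lie between $2^j/d$ and $3\cdot2^{j-1}/d$, and there are at least $c2^{jd}$ such $n$. Thus (C) gives $\int g_j\,d\nu\gtrsim1$ for large $j$. As the $g_j$ are continuous on $\overline X$, for each large $J$ there is a point $x\in X$ with
\begin{equation*}
\sum_{J\leq j<2J}g_j(x)\gtrsim J.
\end{equation*}

Let $B_l=B(x,2^{-l}D)$ and $h_l=\mathbf 1_{B_l}/\mu(B_l)$ for $l\in\NN$. Our test function is $f_J=h_{2J}$. Note that $h_0$ is the constant atom. The difference $h_{l+1}-h_l$ is supported in $B_l$ and has mean zero, and by doubling its $L^2$ norm is at most $C\mu(B_l)^{-1/2}$. It is therefore $C$ times an atom, and telescoping gives
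\begin{equation}\label{eq:norms}
\|f_J\|_{H^1(X,\,\mu)}\lesssim J,\qquad\text{while}\qquad\|f_J\|_1=1.
\end{equation}

Let $F_j$ be the $j$-block with $b_n=\operatorname{sgn}\fun(x)$, so that $F_j(x)=g_j(x)$. By Lemma \ref{lm:block},
\begin{equation*}
S_j(f_J)\geq\int_Xf_JF_j\,d\mu\geq g_j(x)-C2^{(j-2J)\kappa}.
\end{equation*}
The sum of the error terms over $j<2J$ is bounded independently of $J$. Hence, for large $J$,
\begin{equation}\label{eq:lower}
\sum_{|n|+1\geq2^J}\frac{|\langle f_J,\fun\rangle|}{(|n|+1)^E}\gtrsim\sum_{J\leq j<2J}S_j(f_J)\gtrsim J.
\end{equation}

By \eqref{eq:norms} and \eqref{eq:lower}, the series in (iv) is unbounded on the unit ball of $L^1(X,\mu)$. Likewise, the series in (ii) is unbounded on the unit ball of $H^1(X,\mu)$, since its value at $f_J/\|f_J\|_{H^1(X,\,\mu)}$ is at least $c\inf\{\omega_m\colon m+1\geq2^J\}$. The partial sums of both series are continuous seminorms, so the uniform boundedness principle yields (ii) and (iv).
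\end{proof}

\section{Jacobi polynomial setting}\label{S4}

Let $\al,\be>-1$. The functions $\mathcal P_0^{\al,\be},\ldots,\Pk$ span the same space as $1,\cos\te,\ldots,\cos k\te$. Denote by $\gamma_k$ the coefficient of $\cos k\te$ in $\Pk$.

\begin{lm}\label{lm:lead}
We have $|\gamma_k|\gtrsim1$ for $k\in\NN_+$.
\end{lm}

\begin{proof}
In $L^2((0,\pi),\mu_{\al,\be})$ the function $\Pk$ is orthogonal to the cosine polynomials of lower degree. Hence, by the Cauchy--Schwarz inequality,
\begin{equation*}
1=\langle\Pk,\Pk\rangle=\gamma_k\langle\cos k\te,\Pk\rangle\leq|\gamma_k|\,\mu_{\al,\be}((0,\pi))^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm:pol}
Let $\al,\be\in(-1,\infty)^d$. Assertions \textup{(i)--(iv)} of Theorem \ref{thm:gen} hold for the Jacobi trigonometric polynomials on $((0,\pi)^d,\mu_{\al,\be})$, with the exponent $E$ given by \eqref{eq:E}.
\end{thm}

\begin{proof}
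It is enough to check (A), (B), and (C) for $d=1$ with
\begin{equation*}
\sigma=\max(\al,\be,-1/2)+1/2,
\end{equation*}
because $d+\sum_i\sigma_i$ is then the exponent \eqref{eq:E}. Condition (A) was obtained in \eqref{eq:vol}.

Bernstein's inequality \cite[Theorem 1.22.1]{Szego} states that $\sup_\RR|T'|\leq K\sup_\RR|T|$ for every trigonometric polynomial $T$ of degree at most $K$. For a cosine polynomial the supremum over $\RR$ equals that over $[0,\pi]$, so (B) holds with $\kappa=1$.

For (C) we show that a suitable probability measure $\nu$ on $[0,\pi]$ satisfies
\begin{equation}\label{eq:Cpol}
\int|\Pk|\,d\nu\gtrsim k^\sigma,\qquad k\in\NN_+.
\end{equation}
If $\sigma>0$, then by \eqref{eq:ends} we can take the point mass at $0$ when $\al\geq\be$, and at $\pi$ otherwise. If $\sigma=0$, we take $d\nu=d\te/\pi$ and use Lemma \ref{lm:lead}:
\begin{equation*}
\int|\Pk|\,d\nu\geq\Big|\frac1\pi\int_0^\pi\Pk(\te)\cos k\te\,d\te\Big|=\frac{|\gamma_k|}2\gtrsim1.\qedhere
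\end{equation*}
\end{proof}

\section{Jacobi function setting}\label{S5}

Now let $\al,\be\geq-1/2$. Put $p=\al+1/2$ and $q=\be+1/2$, and let $\kappa$ be the smallest positive number among $p$, $q$, and $1$. We need weighted versions of the two facts about trigonometric polynomials used in the previous proof. Both come from one holomorphic function.

\begin{lm}\label{lm:weight}
Let $K\in\NN_+$, $T(\te)=\sum_{|m|\leq K}t_me^{im\te}$, and $F=wT$. Then
\begin{equation}\label{eq:mean}
|t_{-K}|\lesssim\int_{-\pi}^\pi|F(\te)|\,d\te
\end{equation}
and
\begin{equation}\label{eq:Bern}
|F(\te)-F(\te')|\lesssim(K|\te-\te'|)^\kappa\sup_\RR|F|,\qquad\te,\te'\in\RR.
\end{equation}
\end{lm}

\begin{proof}
We may assume that $\sup_\RR|F|=1$. The function
\begin{equation*}
G(\zeta)=\Big(\frac{1-\zeta}2\Big)^p\Big(\frac{1+\zeta}2\Big)^q\sum_{|m|\leq K}t_m\zeta^{m+K}
\end{equation*}
is holomorphic in the unit disc and continuous on its closure. With $w$ defined on $\CC$ by \eqref{eq:w}, we have
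\begin{equation}\label{eq:G}
w(z)|T(z)|=e^{(K+(p+q)/2)\operatorname{Im}z}\,|G(e^{iz})|,\qquad\operatorname{Im}z\geq0.
\end{equation}
In particular $|G(e^{i\te})|=|F(\te)|$ for real $\te$. Since $G(0)=2^{-p-q}t_{-K}$, the mean value property gives \eqref{eq:mean}.

By the maximum principle $|G|\leq1$. Applying \eqref{eq:G} to $T(z)$ and to $T(-z)$, we get $w(z)|T(z)|\lesssim1$ for $|\operatorname{Im}z|\leq1/K$. In the rectangle
\begin{equation*}
R=\{z\colon|\operatorname{Re}z|\leq3,\ |\operatorname{Im}z|\leq1/K\}
\end{equation*}
we have $w(z)\simeq|z|^p$, and so $|T(z)|\lesssim|z|^{-p}$. The maximum principle in the disc $|z|\leq1/K$ improves this to
\begin{equation*}
|T(z)|\lesssim(|z|+1/K)^{-p},\qquad z\in R.
\end{equation*}

Let $\te$ be real with $0<|\te|\leq\pi/2$. The disc $|z-\te|\leq1/K$ lies in $R$, and $|z|+1/K\geq|\te|$ on it. Hence Cauchy's estimate gives $|T'(\te)|\lesssim K|\te|^{-p}$. Since $|w'(\te)|\lesssim(1+p/|\te|)|\te|^p$, we obtain
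\begin{equation*}
|F'(\te)|\lesssim K+\frac p{|\te|}\min(1,K|\te|)^p\lesssim K+K^\kappa|\te|^{\kappa-1}.
\end{equation*}
The last step uses that either $p=0$ or $p\geq\kappa$. Translation by $\pi$ interchanges $p$ and $q$, and $F$ is $2\pi$-periodic. Consequently
\begin{equation*}
|F'(\te)|\lesssim K+K^\kappa\operatorname{dist}(\te,\pi\ZZ)^{\kappa-1},\qquad\te\in\RR\setminus\pi\ZZ.
\end{equation*}
The integral of the right hand side over an interval of length $h\leq1/K$ is at most $C(Kh)^\kappa$. As $F$ is continuous, this proves \eqref{eq:Bern} for $|\te-\te'|\leq1/K$. In the remaining case \eqref{eq:Bern} is trivial.
\end{proof}

\begin{thm}\label{thm:fun}
Let $\al,\be\in[-1/2,\infty)^d$. Assertions \textup{(i)--(iv)} of Theorem \ref{thm:gen} hold for the Jacobi trigonometric functions on $(0,\pi)^d$ with Lebesgue measure, with the exponent $E=d$.
\end{thm}

\begin{proof}
We check the conditions for $d=1$ with $\sigma=0$. Condition (A) is clear. Condition (B) follows from \eqref{eq:Bern}, because the functions $\fk=w\Pk$ are even and $2\pi$-periodic. Finally, \eqref{eq:mean} with $T=\Pk$ and $K=k$, together with Lemma \ref{lm:lead}, gives
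\begin{equation}\label{eq:Cfun}
\int_0^\pi|\fk(\te)|\,d\te\gtrsim|\gamma_k|\gtrsim1,\qquad k\in\NN_+.
\end{equation}
Thus (C) holds with $d\nu=d\te/\pi$.
\end{proof}

\section{Symmetrized Jacobi settings}\label{S6}

Bernstein's inequality and Lemma \ref{lm:weight} apply to trigonometric polynomials of any parity, so no decomposition into even and odd parts is needed.

\begin{thm}\label{thm:sym}
Assertions \textup{(i)--(iv)} of Theorem \ref{thm:gen} hold on $(-\pi,\pi)^d$ for the following systems:
\begin{itemize}
\item[(a)] the symmetrized Jacobi trigonometric polynomials, with $\al,\be\in(-1,\infty)^d$, the measure $\mu_{\al,\be}$, and $E$ given by \eqref{eq:E};
\item[(b)] the symmetrized Jacobi trigonometric functions, with $\al,\be\in[-1/2,\infty)^d$, Lebesgue measure, and $E=d$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d=1$, and keep $\sigma$, $\kappa$, and $\nu$ from the corresponding non-symmetrized setting. Condition (A) is \eqref{eq:vol} in case (a), and is clear in case (b). By \eqref{eq:sym}, $\tilde{\mathcal P}_k^{\al,\be}$ is a trigonometric polynomial of degree at most $k$. Since $[-\pi,\pi]$ is a full period, (B) follows from Bernstein's inequality in case (a) and from \eqref{eq:Bern} in case (b). Lastly, $\tilde{\mathcal P}_{2k}^{\al,\be}=\Pk/\sqrt2$ and $\tilde\phi_{2k}^{\al,\be}=\fk/\sqrt2$, so (C) follows from \eqref{eq:Cpol} and \eqref{eq:Cfun}.
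\end{proof}

\end{document}
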